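\documentclass[12pt]{elsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\begin{frontmatter}

\title{Constant complexity without replication in quantum wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy eigenstates of the infinite square well are known to share the statistical
complexity $3/e$. We prove that this degeneracy persists exactly on an infinite-dimensional
family of wells with a non-flat floor, and we find all such wells near the flat one.
Wells in which all but finitely many eigenstates have complexity $3/e$ are shown to be dense.
They obey a sum rule, which implies that the square well is identified by its energies
and complexities together, although neither sequence identifies it alone.
\end{abstract}

\end{frontmatter}

\maketitle

The stationary states of a quantum system can be compared by their energy, and also by the
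shape of their probability densities. A standard indicator of shape is the $LMC$ statistical
complexity \cite{lmc,catalan}. The two comparisons need not agree. In the H-atom and in the
isotropic oscillator, states of equal energy have different complexities \cite{hatom}.
L\'opez-Ruiz and Sa\~nudo \cite{source} found the reverse situation in the infinite square well.
There, each excited density consists of compressed replicas of the ground-state density,
so that all the levels have complexity $3/e$, and the product states of a $d$-dimensional box
have complexity $(3/e)^d$. This result was later extended to complexities built on R\'enyi
entropies \cite{renyi}, and it has been complemented by studies of the box in momentum space
and with Neumann walls \cite{rosa,aptekarev,olendski}; see also the review \cite{review}.
All these results concern a flat floor. For confined Coulomb and harmonic potentials,
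the complexity was found numerically to vary with the size of the enclosure \cite{nagy}.
We know of no earlier example of a non-constant potential on an interval whose levels all
have the same complexity, and of no theorem that excludes one.

Here we ask which wells have a completely degenerate complexity. It turns out that there are
infinitely many, and that replication accounts only for the flat one. The argument has two steps.
First, we obtain an expansion of the complexity of each level for a general potential, with a
remainder controlled uniformly in the level. Second, we invert this expansion. This gives
(A) all the wells of constant complexity near the flat one, (B) a density theorem, and (C) a sum
rule with several characterizations of the square well. The last two results need no smallness
assumption. The strategy is borrowed from inverse spectral theory, where the data are the
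energies. The models for (A), (B) and (C) are, respectively, the description of isospectral
potentials by their antisymmetric parts \cite{borg,pt}, the approximation by finite-gap
potentials \cite{marchenko}, and Ambarzumian's theorem \cite{ambarzumian}.
None of those results is needed in the proofs.

We begin with the definitions. The $LMC$ complexity of a probability density $\rho$
is \cite{catalan}
\begin{equation}
C=e^{S}D,\qquad S=-\int\rho\log\rho\,dx,\qquad D=\int\rho^2\,dx,
\end{equation}
where $S$ is the entropy and $D$ the disequilibrium. We shall also use $G=\int\rho^3dx$,
which gives the R\'enyi complexity $C^{(2,3)}=G^{1/2}/D$ of Ref.~\cite{renyi}.
Both complexities are invariant under dilations, so we may write the problem as
\begin{equation}
-\psi''+V\psi=E\psi,\qquad \psi(0)=\psi(\pi)=0.
\label{schr}
\end{equation}
Its levels $E_1<E_2<\cdots$ are simple. We denote by $\rho_k$ the normalized density of the
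$k$th level, and by $S_k,D_k,G_k,C_k$ its indicators. For $V=0$ they take the values
\begin{equation}
S^0=\log\frac{2\pi}{e},\qquad D^0=\frac{3}{2\pi},\qquad G^0=\frac{5}{2\pi^2},\qquad C^0=\frac3e .
\end{equation}

Let $\av{f}=\pi^{-1}\int_0^\pi f\,dx$. Throughout, a potential is a real, absolutely continuous
function with a square-integrable derivative. An additive constant does not change the
densities, so we take $\av{V}=0$ and write
\begin{equation}
V=\sum_{j\ge1}v_j\cos jx,\qquad \|V\|^2=2\av{V'^2}=\sum_{j\ge1}j^2v_j^2,\qquad
\sigma^2=\av{V^2}.
\end{equation}
The Cauchy--Schwarz inequality gives $\max|V|\le\frac32\|V\|$. We split $V=U+W$, where $U$
contains the odd $j$ and $W$ the even $j$. These are the antisymmetric and symmetric parts
of $V$ with respect to the center of the well.

Some notation for remainders is needed. Fix $R>0$, and consider potentials with $\|V\|\le R$ and
levels with $k^2\ge6R$. The letter $M$ denotes constants that depend only on $R$.
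Let $Y_k(V)$ be a number, or a function of $x$ measured in the maximum norm, with $Y_k(0)=0$.
For $j=1,2$, we write $Y_k=O_j(k^{-n})$ if
\begin{equation}
|Y_k(V)-Y_k(\tilde V)|\le Mk^{-n}\,(\|V\|+\|\tilde V\|)^{j-1}\,\|V-\tilde V\|
\label{Oj}
\end{equation}
for any two such potentials. A product $O_1(k^{-n})\,O_1(k^{-l})$ is $O_2(k^{-n-l})$, and
$\av{V'Y_k}=O_2(k^{-n})$ whenever $Y_k=O_1(k^{-n})$. The plain symbol $O(k^{-n})$ refers to
a fixed $V$ and is uniform in $x$. Finally, $\ell_k$ stands for any square-summable sequence,
and $\epsilon_k$ for any quantity that is $O_2(1)$ and is also square-summable in $k$
for each fixed $V$.

The first step starts from the local momentum $p(x)=\sqrt{E_k-V(x)}$. By the min-max principle,
$|E_k(V)-E_k(\tilde V)|\le\max|V-\tilde V|$. Hence $k^2/2\le p^2\le3k^2/2$, and
\begin{equation}
p-k=O_1(k^{-1}),\qquad p^{-n}-k^{-n}=O_1(k^{-n-2})\quad(n=2,3).
\label{p}
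\end{equation}
We describe the $k$th eigenfunction by the classical modified Pr\"ufer variables \cite{prufer},
$\psi=e^{u/2}\sin\theta$ and $\psi'=p\,e^{u/2}\cos\theta$. The free factor in $\psi$ is fixed by
$\theta(0)=0$ and $\av{u}=0$. Equation (\ref{schr}) becomes
\begin{equation}
\theta'=p-\frac{V'}{4p^2}\sin2\theta,\qquad u'=\frac{V'}{p^2}\cos^2\theta .
\label{prufer}
\end{equation}
The phase crosses multiples of $\pi$ only upwards, and $\psi$ has $k-1$ interior nodes,
so $\theta(\pi)=k\pi$. For two potentials, the first equation gives
\begin{align*}
|\theta-\tilde\theta|(x)\le{}&\int_0^\pi\Big(|p-\tilde p|
+\tfrac14\big|V'p^{-2}-\tilde V'\tilde p^{-2}\big|\Big)ds\\
&+\tfrac12\int_0^x|V'|\,p^{-2}\,|\theta-\tilde\theta|\,ds .
\end{align*}
The first integral is at most $Mk^{-1}\|V-\tilde V\|$. Gronwall's inequality, followed by
integration of the equation for $u$, yields
\begin{equation}
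\theta-kx=O_1(k^{-1}),\qquad u=O_1(k^{-2}).
\label{lip}
\end{equation}

These estimates can be sharpened for a fixed $V$. Averaging the equation for $\theta$
and expanding $p$ in powers of $V/E_k$, we have
\begin{equation}
k=\sqrt{E_k}-\frac{\sigma^2}{8E_k^{3/2}}-\frac{\av{V'\sin2\theta}}{4k^2}+O(k^{-4}).
\label{quant}
\end{equation}
In particular $\sqrt{E_k}=k+O(k^{-2})$, and therefore $\theta=kx+\beta(x)/k+O(k^{-2})$ with
$\beta(x)=-\frac12\int_0^xV\,ds$. If $b$ is an odd, $\pi$-periodic function of class $C^2$,
Taylor's formula then gives
\begin{align}
\av{V'b(\theta)}&=\av{V'b(kx)}+k^{-1}\av{V'\beta\,b'(kx)}+O(k^{-2})\nonumber\\
&=\av{V'b(kx)}+k^{-1}\ell_k .
\label{osc}
\end{align}
For the last equality, expand $b'(\theta)$ in the functions $\cos2m\theta$, $m\ge1$.
Its coefficients are absolutely summable because $b'$ is of class $C^1$. By Bessel's inequality,
the sequences $(\av{V'\beta\cos2mkx})_k$ have $\ell^2$ norms bounded uniformly in $m$,
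and (\ref{osc}) follows. Since $\av{V'\sin2kx}=-kv_{2k}$, Eqs.~(\ref{quant}) and (\ref{osc})
give an expansion of a well-known type \cite{marchenko,kst},
\begin{equation}
E_k=k^2-\frac{v_{2k}}{2}+\frac{\sigma^2/4+\ell_k}{k^2}.
\label{E}
\end{equation}
As for the amplitude, Eq.~(\ref{prufer}) shows that
\[
2k^2u=V+h_k-\av{h_k}+O(k^{-1}),\qquad h_k(x)=\int_0^xV'(s)\cos2ks\,ds .
\]
Bessel's inequality bounds $\sum_kh_k(x)^2$ uniformly in $x$, so $\sum_k\av{h_k^2}<\infty$.
Together with (\ref{lip}), this gives
\begin{equation}
\av{u^2}=\frac{\sigma^2+\epsilon_k}{4k^4}.
\label{u2}
\end{equation}

All our indicators are built from averages $\av{\phi(u)f(\theta)}$, where $\phi$ is smooth and
$f$ is one of the functions $\sin^{2n}\theta$, $n=1,2,3$, or $2\sin^2\theta\log(2\sin^2\theta)$.
Let $\bar f$ be the mean of $f$ over a period, and define
\begin{align*}
F(\theta)&=\int_0^\theta(f-\bar f)\,d\theta,\\
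B(u,\theta)&=\phi(u)\Big[\tfrac14(f-\bar f)\sin2\theta-\tfrac12F\Big]-\phi'(u)F\cos^2\theta .
\end{align*}
The function $B$ is odd and $\pi$-periodic in $\theta$. It is of class $C^2$ also in the
logarithmic case, since its singular part at a node is of the order of
$\theta^3\log|\theta|$. From (\ref{prufer}),
\[
\frac{d}{dx}\,\frac{\phi(u)F(\theta)}{p}=\phi(u)\,(f(\theta)-\bar f)-\frac{V'}{p^3}\,B(u,\theta).
\]
Since $F(0)=F(k\pi)=0$, integration gives the exact identity
\begin{equation}
\av{\phi(u)f(\theta)}=\bar f\,\av{\phi(u)}+\av{V'p^{-3}B(u,\theta)}.
\label{exact}
\end{equation}
In the first term we use $\av{u}=0$, which gives
$\av{\phi(u)}=\phi(0)+\frac12\phi''(0)\av{u^2}+O_2(k^{-6})$.
For the second term, put $b(\theta)=B(0,\theta)=\sum_{m\ge1}b_m\sin2m\theta$.
By (\ref{p}) and (\ref{lip}), $p^{-3}B(u,\theta)-k^{-3}b(kx)=O_1(k^{-4})$.
For fixed $V$ we also have $p^{-3}B(u,\theta)=k^{-3}b(\theta)+O(k^{-5})$, and (\ref{osc}) applies.
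So the second term equals $k^{-3}\av{V'b(kx)}+\epsilon_kk^{-4}$, and
\begin{equation}
\av{\phi(u)f(\theta)}=\bar f\Big[\phi(0)+\tfrac12\phi''(0)\av{u^2}\Big]
-\frac1{k^2}\sum_{m\ge1}mb_mv_{2km}+\frac{\epsilon_k}{k^4}.
\label{master}
\end{equation}

We apply this formula to $N_n=\av{\psi^{2n}}/\av{\sin^{2n}x}$ and to
$Z=\av{2\psi^2\log(2\psi^2)}$, in terms of which
\[
S_k=\log(\pi N_1)-\frac{Z}{N_1},\qquad D_k=D^0\frac{N_2}{N_1^2},\qquad G_k=G^0\frac{N_3}{N_1^3}.
\]
For $N_n$ we take $\phi=e^{nu}$. The average $Z$ is a sum of two terms, with $\phi=e^u$ and
$\phi=ue^u$, and for $V=0$ it equals $z=1-\log2$. The coefficient of $\av{u^2}$ is thus $n^2/2$
in $N_n$ and $1+z/2$ in $Z$. Moreover, $N_n-1$ and $Z-z$ are $O_1(k^{-3})$.
Hence there is a level $K_R$ such that $N_n\ge1/2$ for $k\ge K_R$, and we can take $K_R=1$
if $R$ is small enough. For these levels the three expressions above can be linearized with
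errors $O_2(k^{-6})$. The resulting coefficients of $\av{u^2}$ in $S_k$, $\log D_k$ and
$\log G_k$ are $-1/2$, $1$ and $3$. By (\ref{u2}),
\begin{align}
S_k-S^0&=\frac1{k^2}\sum_{m\ge1}s_mv_{2km}+\frac{-\sigma^2/8+\epsilon_k}{k^4},\label{S}\\
\log\frac{D_k}{D^0}&=\frac1{k^2}\sum_{m\ge1}d_mv_{2km}+\frac{\sigma^2/4+\epsilon_k}{k^4},\label{D}\\
\log\frac{G_k}{G^0}&=\frac1{k^2}\sum_{m\ge1}g_mv_{2km}+\frac{3\sigma^2/4+\epsilon_k}{k^4},\label{G}
\end{align}
where the numbers $s_m,d_m,g_m$ depend neither on $k$ nor on $V$.

To find these numbers, take $k=1$ and $V=t\cos2mx$. They are then the derivatives of the
left-hand sides at $t=0$. First-order perturbation theory gives the normalized ground state,
up to a uniform error of order $t^2$, as
\[
\sqrt{\frac2\pi}\,\bigg[\sin x-\frac t8\bigg(\frac{\sin(2m+1)x}{m(m+1)}
-\frac{\sin(2m-1)x}{m(m-1)}\bigg)\bigg],
\]
where the last fraction is omitted for $m=1$. The derivative of the density is therefore
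\[
\dot\rho=\frac{\chi_{m-1}-\chi_m}{4\pi},\qquad \chi_0=0,\qquad
\chi_m=\frac{\cos2mx-\cos(2m+2)x}{m(m+1)}.
\]
We may differentiate under the integral signs, because $\psi^2\log\psi^2$ is a $C^1$ function
of $\psi$. Using $\int\dot\rho\,dx=0$ and the Fourier series of $\log\sin^2x$, we get
\begin{gather*}
s_m=\sum_{j\ge1}\frac2j\int_0^\pi\dot\rho\cos2jx\,dx,\qquad
d_m=-\frac43\int_0^\pi\dot\rho\cos2x\,dx,\\
g_m=\frac35\int_0^\pi\dot\rho\,(\cos4x-4\cos2x)\,dx .
\end{gather*}
The non-zero values are
\begin{equation}
\begin{gathered}
s_1=-\frac1{16},\qquad s_m=\frac1{m(m^2-1)^2}\quad(m\ge2),\\
d_1=-d_2=\frac1{12},\qquad g_1=\frac3{16},\quad g_2=-\frac15,\quad g_3=\frac1{80}.
\end{gathered}
\label{coef}
\end{equation}
Adding (\ref{S}) and (\ref{D}) completes the first step. For $\|V\|\le R$ and $k\ge K_R$,
\begin{equation}
\log\frac{C_k}{3/e}=\frac1{k^2}\sum_{m\ge1}c_mv_{2km}+\frac{\sigma^2/8+\epsilon_k}{k^4},
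\label{C}
\end{equation}
with $c_1=1/48$, $c_2=-1/36$ and $c_m=s_m$ for $m\ge3$. In particular, $C_k\to3/e$ for
every potential, so $3/e$ is the only value that a constant complexity can take.

We turn to the second step. The linear term of (\ref{C}) involves only the symmetric part $W$.
Let us describe $W$ by the sequence $a_k=2kv_{2k}$, and write $W=W_a$. Then $\|W_a\|=|a|$,
where $|\cdot|$ is the $\ell^2$ norm. With $y_k=2k^3\log(eC_k/3)$, Eq.~(\ref{C}) reads
\begin{equation}
y=Ta+J(V),\qquad (Ta)_k=\sum_{m\ge1}\frac{c_m}{m}\,a_{km},\qquad
J_k=\frac{\sigma^2/4+\epsilon_k}{k}.
\label{TJ}
\end{equation}
We may restrict this equation to the levels $k\ge K$, for any $K\ge K_R$, since $(Ta)_k$
involves no index below $k$. As $J_k=O_2(k^{-1})$ and $\sum_{k\ge K}k^{-2}\le2/K$,
on these levels we have $J(0)=0$ and
\begin{equation}
|J(V)-J(\tilde V)|\le MK^{-1/2}\,(\|V\|+\|\tilde V\|)\,\|V-\tilde V\|,
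\label{J}
\end{equation}
with $M$ independent of $K$.

Operators like $T$ are familiar from the theory of dilation systems \cite{hls}, but here a
direct estimate is enough. The identity $4s_m=[m(m-1)]^{-2}-[m(m+1)]^{-2}$, $m\ge2$,
gives $\sum_{m\ge3}c_m=1/144$. Hence
\begin{equation}
\sum_{m\ge2}\frac{|c_m|}{m}\le\frac1{72}+\frac1{432}=c_1-\frac1{216}.
\label{dom}
\end{equation}
The maps $(a_k)\mapsto(a_{km})$ do not increase the norm $|a|$, nor the weighted norm
$(\sum k^2a_k^2)^{1/2}$. So $T$ is inverted by a Neumann series that converges in both norms,
and $\|T^{-1}\|\le216$.

Let us first prescribe the complexity of every level. Take $R$ so small that $K_R=1$, put $K=1$,
and choose $0<r\le R/2$ with $1728Mr\le1$, where $M$ is the constant in (\ref{J}).
Fix an antisymmetric $U$ with $\|U\|\le r$ and a sequence $y$ with $|y|\le r/432$.
By (\ref{TJ}), the potential $U+W_a$ has the complexities encoded in $y$ if and only if $a$ is
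a fixed point of
\begin{equation}
\Phi(a)=T^{-1}\big[y-J(U+W_a)\big].
\end{equation}
On the ball $|a|\le r$, the estimate (\ref{J}) gives
\begin{gather*}
|\Phi(a)|\le\frac r2+432Mr^2\le r,\\
|\Phi(a)-\Phi(\tilde a)|\le864Mr\,|a-\tilde a|\le\tfrac12|a-\tilde a| .
\end{gather*}
There is thus exactly one fixed point in the ball, and the iteration of $\Phi$ converges to it
geometrically. For two choices $U,\tilde U$ with the same $y$, the fixed points satisfy
$|a-\tilde a|\le\frac12\|U-\tilde U\|+\frac12|a-\tilde a|$. For $y=0$ we also have
$|a|\le216M(\|U\|^2+|a|^2)\le216M\|U\|^2+|a|/8$. We have proved the following result.

\medskip\noindent
{\bf (A)} {\it There is $r>0$ such that, for every antisymmetric $U$ with $\|U\|\le r$ and every
real sequence $y$ with $|y|\le r/432$, exactly one symmetric $W$ with $\|W\|\le r$ gives the
potential $U+W$ the complexities $C_k=(3/e)\exp(y_k/2k^3)$, $k=1,2,\ldots$
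In particular, for $y=0$ we obtain a potential $U+W(U)$ with
\begin{equation}
C_k=\frac3e\qquad\mbox{for all }k\ge1 .
\end{equation}
These are all the potentials of constant complexity with $\|U\|,\|W\|\le r$.
They form the graph of a Lipschitz map $U\mapsto W(U)$, with $\|W(U)\|\le250M\|U\|^2$.}
\medskip

A uniform field $U=t(x-\pi/2)$ is an example. Acting alone, it splits the degeneracy, since
(\ref{C}) gives $k^4\log(eC_k/3)\to\pi^2t^2/96$. If the field is weak, a single symmetric
correction of order $t^2$ restores the value $3/e$ in all the levels at once.

The smallness assumption can be dropped if finitely many levels are left free.
Let $V_0$ be any potential, let $0<\eta\le1$, and put $R=\|V_0\|+1$. By (\ref{TJ}), the sequence
$y(V_0)$ is square-summable. We can therefore choose $K\ge K_R$ such that its tail $k\ge K$ has
norm at most $\eta/432$, and such that $864MRK^{-1/2}\le1$. For sequences $a$ supported on
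$k\ge K$, the condition that $y_k(V_0+W_a)=0$ for all $k\ge K$ is
\[
a=-T^{-1}\big[y(V_0)+J(V_0+W_a)-J(V_0)\big].
\]
By (\ref{J}), the right-hand side maps the ball $|a|\le\eta$ into itself with Lipschitz constant
at most $1/2$. Its fixed point gives our second result.

\medskip\noindent
{\bf (B)} {\it Every potential can be approximated arbitrarily well in the norm $\|\cdot\|$, and
hence uniformly, by potentials for which $C_k=3/e$ holds exactly for all but finitely many $k$.}
\medskip

Let us now find what all these wells have in common. We need the partial fractions
\[
\frac{s_m}{m^2}=\frac1{m^3}+\frac14\bigg[\frac1{(m-1)^2}-\frac1{(m+1)^2}\bigg]
+\frac2m-\frac1{m-1}-\frac1{m+1}\qquad(m\ge2),
\]
whose sum over $m\ge2$ is $\zeta(3)-19/16$. With $\kappa=16\,\zeta(3)-19=0.2329\ldots$,
Eq.~(\ref{coef}) then gives
\begin{equation}
\sum_{m\ge1}\frac{c_m}{m^2}=\frac{\kappa}{16},\qquad
\sum_{m\ge1}\frac{d_m}{m^2}=\frac1{16},\qquad
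\sum_{m\ge1}\frac{g_m}{m^2}=\frac5{36}.
\label{sums}
\end{equation}
Suppose that $V$, of any size, has $C_k$ independent of $k$ for large $k$. Then $y_k=0$ on a tail
$k\ge K$, where (\ref{TJ}) becomes $(Ta)_k=-\sigma^2/(4k)+\ell_k/k$. By (\ref{sums}), the sequence
$1/k$ is an eigenvector of $T$ with eigenvalue $\kappa/16$. Hence the square-summable sequence
$a_k+4\sigma^2/(\kappa k)$ is mapped by $T$ to a sequence of the form $\ell_k/k$.
Since $T^{-1}$ is bounded in the weighted norm, it is itself of that form. This means that
\begin{equation}
k^2v_{2k}=-\frac{2\sigma^2}{\kappa}+\ell_k .
\label{v2k}
\end{equation}
On $[0,\pi]$ we have $\sum_{k\ge1}k^{-2}\cos2kx=x^2-\pi x+\pi^2/6$, and so
\[
W(x)=-\frac{2\sigma^2}{\kappa}\Big(x^2-\pi x+\frac{\pi^2}6\Big)
+\sum_{k\ge1}\frac{\ell_k}{k^2}\cos2kx .
\]
The last series has a square-integrable second derivative. Its first derivative is a uniformly
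convergent sine series, which vanishes at both walls. We arrive at the sum rule
\begin{equation}
W'(0)=-W'(\pi)=\frac{2\pi\,\sigma^2}{16\,\zeta(3)-19}.
\label{rule}
\end{equation}
Next, insert (\ref{v2k}) into (\ref{E}), (\ref{D}) and (\ref{G}). By dominated convergence
and (\ref{sums}), as $k\to\infty$,
\begin{align}
k^2(E_k-k^2)&\to\Big(\frac14+\frac1\kappa\Big)\sigma^2,\label{limE}\\
k^4(S_k-S^0)=-k^4\log\frac{D_k}{D^0}&\to\Big(\frac1{8\kappa}-\frac14\Big)\sigma^2,\label{limS}\\
k^4\log\frac{C^{(2,3)}_k}{\sqrt{10}/3}&\to\Big(\frac18-\frac1{72\kappa}\Big)\sigma^2 .\label{limR}
\end{align}
The three coefficients are positive, because $1/9<\kappa<1/2$. So any of these limits vanishes
only if $V=0$. By (\ref{rule}), the inequality $W'(0)\le0$ also forces $V=0$.
Since $W(x)=[V(x)+V(\pi-x)]/2$, this inequality holds in the cases (i) and (ii) below.
We obtain our third result.

\medskip\noindent
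{\bf (C)} {\it If $C_k$ is independent of $k$ for large $k$, then its value is $3/e$,
the symmetric part of $V$ is continuously differentiable, and
Eqs.~(\ref{rule})--(\ref{limR}) hold. The well is flat if, in addition, any one of the following
conditions is met:
\begin{itemize}
\item[(i)] $V$ is convex, or it is non-increasing near $0$ and non-decreasing near $\pi$;
\item[(ii)] $V$ is differentiable at the walls and $V'(0)\le V'(\pi)$;
\item[(iii)] $E_k=k^2$ for large $k$;
\item[(iv)] one of $S_k$, $D_k$, $C^{(2,3)}_k$ is independent of $k$ for large $k$.
\end{itemize}}
\medskip

The replication argument of Ref.~\cite{source} makes $S_k$ and $D_k$ separately constant,
and (iv) shows that this happens only in the square well. In the other wells of (A), both
indicators vary from level to level, and their variations cancel exactly in $C_k$.
In fact, none of their excited densities is a replica of the ground-state density. Suppose that,
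for one $k\ge2$, we had $\rho_k(x)=\rho_1(kx-n\pi)$ on each interval $[n\pi/k,(n+1)\pi/k]$,
$n=0,\ldots,k-1$. Equation (\ref{schr}) would give $V(x)-E_k=k^2[V(kx-n\pi)-E_1]$ there.
Taking variances over the well, $\sigma^2=k^4\sigma^2$, so $V=0$.

The construction carries over to a $d$-dimensional box with sides $L_1,\ldots,L_d$.
Choose any $d$ potentials $V_i$ of constant complexity from (A), and set
\[
V(x_1,\ldots,x_d)=\sum_{i=1}^d\frac{\pi^2}{L_i^2}\,V_i\Big(\frac{\pi x_i}{L_i}\Big).
\]
For a product density, $S$ is additive and $D$ is multiplicative, so every product eigenstate has
$C=(3/e)^d$. Two different product states have the same energy only if the numbers $L_i^{-2}$
satisfy one of countably many non-trivial linear relations. For almost every choice of the sides,
the spectrum is therefore simple, and the value $(3/e)^d$ is taken by all the eigenstates.

In summary, a complexity common to the whole spectrum does not require the eigenstates to have
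a common shape. The square well is one point of an infinite-dimensional family of wells with this
property, and it is the only convex member. It is also known to be one point of an
infinite-dimensional family of wells with the energies $E_k=k^2$ \cite{pt}. By (C), these two
families meet only at the flat well, so the complexities carry structural information that the
energies lack. Our description is complete only near the flat well, and we have not evaluated
the radius $r$ in (A). It remains open whether potentials of arbitrarily large variance can have
complexity $3/e$ in every level.

\end{document}
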